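# A Short Proof of the Quadratic Kernel for Cliques or Trees Vertex Deletion

Claude

*Autonomous unpublished manuscript*

## Abstract

Cliques or Trees Vertex Deletion asks for at most $k$ vertices whose deletion turns a graph into a disjoint union of cliques and trees. Kumabe (ISAAC, 2025) showed that it has a kernel with $O(k^2)$ vertices. His proof uses nineteen reduction rules, Gallai's theorem, and a $4$-approximation algorithm for the problem.

We prove the same theorem with four reduction rules and a final size check. The only outside tool is bipartite matching. The vertex bound drops from $1389k^2+52k$ to $90k^2+15k$, and our kernel maps simple graphs to simple graphs.

## 1 Introduction

How far can we shrink a graph that is $k$ vertex deletions away from being well structured? The question is classical when the target is a forest (Feedback Vertex Set) or a disjoint union of cliques (Cluster Vertex Deletion). In *deletion to scattered graph classes* [6, 8], each remaining component may choose its own class. Offering both trees and cliques gives the following problem.

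> **Cliques or Trees Vertex Deletion:** The input is an undirected graph $G=(V,E)$ and an integer $k\ge 1$. Decide whether at most $k$ vertices can be deleted so that every remaining component is a clique or a tree.

A *kernel* is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of $k$. The first polynomial kernel for this problem, due to Jacob, Majumdar and Zehavi [9], has $O(k^5)$ vertices. Tsur [13] lowered the bound to $O(k^4)$, and Kumabe [10] to $O(k^2)$. We give a short, self-contained proof of Kumabe's theorem, in the following form.

**Theorem 1.** *Cliques or Trees Vertex Deletion has a kernel with at most $90k^2+15k$ vertices. The input may have parallel edges. If the input graph is simple, so is the output graph.*

The kernels of [9, 10] can create parallel edges, whereas ours never does. We do not treat the separate result on Longest Cycle in [10].

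### 1.1 Related Work

The closest work is [10], which contains the only earlier proof of the quadratic bound that we know. We keep two of its ideas: decide separately for each vertex whether it should end up in a clique or in a tree, and shrink large cliques of twins.

Several other ideas have earlier sources.

- The exchange argument for Reduction Rule 2 comes from Thomassé's kernel for Feedback Vertex Set [12], and Lemma 3 is a variant of his expansion lemma. A version that leaves some vertices unmatched is due to Fomin et al. [3] and is applied to our problem in [9].
- The subgraph grown in Lemma 5 is a rooted form of the *frame* in Simonovits' proof of the Erdős–Pósa theorem [11]. Bruhn, Heinlein and Joos [2] used frames to prove Gallai's theorem with a weaker constant. Iwata [5] avoids Gallai's theorem in another way, by a half-integral relaxation.
- Enlarging a solution by one small set for each of its vertices is the *tidying* method of van Bevern, Moser and Niedermeier [14]. The redundant modulators of Agrawal et al. [1] are similar.
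- Reduction Rules 3 and 4 are variants of the twin, pendant and path rules in [9, 10].

Polynomial kernels have since been found for another scattered class, that of proper interval graphs and trees [7].

### 1.2 Technical Overview

For each vertex $v$ we ask two local questions. How many other vertices must be deleted to make the component of $v$ a clique? How many to make it a tree? A greedy procedure answers each question within a constant factor.

If both answers are large, every solution contains $v$, and we delete it. If the second answer is small but $v$ has many neighbors, we can delete an edge at $v$. A single vertex is a clique, so these two rules leave us with one uniform property:

> Every vertex can be placed in a clique component by deleting at most $18k$ other vertices.

Now take a solution $S$ and add these deletion sets for all $s\in S$. The resulting set $B$ has $O(k^2)$ vertices. Each $s\in S$ is adjacent to at most one component of $G-B$. That component is a clique, and $s$ is adjacent to all of it.

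This settles the clique part, which is the main technical step of [10]. What remains of each clique of $G-S$ outside $B$ is a set of twins, and the neighborhoods of these sets are *pairwise disjoint* subsets of $B$. Our third rule shrinks a set of twins to about the size of its neighborhood, so the cliques have $O(|B|)$ vertices in total. We never need to bound the number of cliques, pack induced paths across the graph, or count parallel edges.

The same property shows that only $O(|B|)$ vertices in the trees of $G-S$ have a neighbor in $S$. Our fourth rule bypasses vertices of degree at most two, and one degree count then bounds the trees. The sets $S$ and $B$ occur only in the analysis, so no approximate solution is computed.

### 1.3 Organization

Section 2 fixes notation and derives the matching lemma that we need. Section 3 gives the four rules and proves Theorem 1.

## 2 Preliminaries

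As in [10], graphs have no loops but may have parallel edges. Two parallel edges form a cycle. We write $d(v)$ for the number of edges at $v$ and $N(v)$ for the set of its neighbors. For $C\subseteq V$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. We identify a vertex set with the subgraph it induces. In a *clique*, any two vertices are joined by exactly one edge. A *triangle* consists of three pairwise adjacent vertices.

A graph is *good* if each of its components is a clique or a tree. A *solution* for $G$ is a set $X\subseteq V$ such that $|X|\le k$ and $G-X$ is good. A reduction rule is *safe* if it does not change whether a solution exists. We use three immediate facts throughout.

- Induced subgraphs of good graphs are good.
- In a good graph, a vertex is in a tree component if it lies on no triangle, or if it has two nonadjacent neighbors.
- A good graph stays good when a new tree is added, either as a component or attached by one edge to a tree component.

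Maximum bipartite matchings can be computed in polynomial time. Apart from this, we rely on a single outside result.

**Lemma 2** (Hall's Theorem [4]). *A bipartite graph has a matching that covers one side $L$ if and only if $|N(L')|\ge |L'|$ for all $L'\subseteq L$.*

**Lemma 3.** *Let $Z$ and $\mathcal T$ be finite sets with $|\mathcal T|>2|Z|$, and let a set $\Gamma(T)\subseteq Z$ be given for each $T\in\mathcal T$. In polynomial time we can find a possibly empty set $Y\subseteq Z$ and $2|Y|+1$ distinct members $T_0$ and $T_y,T'_y$ $(y\in Y)$ of $\mathcal T$ such that*

- *$\Gamma(T)\subseteq Y$ for each of these members $T$, and*
- *$y\in\Gamma(T_y)\cap\Gamma(T'_y)$ for each $y\in Y$.*

*Proof.* Call a subset of $\mathcal T$ *assignable* if each of its members $T$ can be assigned to an element of $\Gamma(T)$ so that no element receives more than two members. This is a matching problem with two copies of each element of $Z$.

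The set $\mathcal T$ is not assignable. By discarding members one at a time, we find an inclusion-minimal non-assignable subset $\mathcal T'$. Let $Y:=\bigcup_{T\in\mathcal T'}\Gamma(T)$. Some subset of $\mathcal T'$ violates Hall's condition, and by minimality that subset is $\mathcal T'$ itself. Hence $|\mathcal T'|\ge 2|Y|+1$.

Choose any $T_0\in\mathcal T'$. The other members can be assigned to $Y$, and there are at least $2|Y|$ of them. So every $y\in Y$ receives exactly two, which we name $T_y$ and $T'_y$. ∎

## 3 Quadratic Kernel for Cliques or Trees Vertex Deletion

Throughout this section, $(G,k)$ is the current instance, with $G=(V,E)$ and $k\ge1$.

### 3.1 Cutting Out a Clique or a Tree

A set $X\subseteq V\setminus\{v\}$ is a *clique cut* for $v$ if the component of $v$ in $G-X$ is a clique. It is a *tree cut* for $v$ if that component is a tree. We first approximate the smallest cut of each kind.

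**Lemma 4.** *For each vertex $v$, we can compute in polynomial time a clique cut $A_v$ such that $|A_v|\le 2|X|$ for every clique cut $X$ for $v$.*

*Proof.* Start with $A_v=\emptyset$. While the component $D$ of $v$ in $G-A_v$ is not a clique, choose a connected set $Q\subseteq D$ that contains $v$, has at most three vertices, and is not a clique. Add $Q\setminus\{v\}$ to $A_v$.

Such a set $Q$ exists. If $D$ has a vertex at distance two from $v$, take a shortest path to it. Otherwise $v$ is adjacent to all other vertices of $D$. Then take $v$ together with two vertices of $D$ that are not joined by exactly one edge, one of which may be $v$.

The sets $Q\setminus\{v\}$ are pairwise disjoint and have size at most two. Every clique cut for $v$ meets each of them. ∎

**Lemma 5.** *For each vertex $v$, we can compute in polynomial time a tree cut $Z_v$ such that $|Z_v|\le 6|X|$ for every tree cut $X$ for $v$.*

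*Proof.* We grow a subgraph $H$ of $G$, not necessarily induced. It starts as the single vertex $v$ and keeps two properties:

- **(a)** every vertex of $H-v$ has degree $2$ or $3$ in $H$;
- **(b)** at most $d_H(v)$ vertices of $H-v$ have degree $3$ in $H$.

At any moment, let $Z$ be the set of vertices of $H-v$ that have degree $3$ in $H$ or are adjacent to $v$ in $H$. Let $D$ be the component of $v$ in $G-Z$. While $D$ is not a tree, we extend $H$ as follows and recompute $Z$ and $D$.

- If $v$ is the only vertex of $H$ in $D$, add a cycle of $D$ to $H$. The new vertices get degree $2$, and no old vertex other than $v$ changes its degree.
- Otherwise, add a shortest path in $D$ from $v$ to $V(H)\setminus\{v\}$. Its inner vertices are new. Its last vertex $w$ is not in $Z$, so $w$ had degree $2$ in $H$ and was not adjacent to $v$ in $H$. Hence all edges of the path are new, the degree of $w$ becomes $3$, and $d_H(v)$ grows by one.

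Both steps preserve (a) and (b) and add an edge to $H$. After at most $|E|$ steps, we therefore reach a tree cut $Z_v:=Z$. By (b), $|Z_v|\le 2d_H(v)$.

Let $X$ be any tree cut for $v$, and let $T$ be the component of $v$ in $H-X$. As a connected subgraph of a tree, $T$ is a tree, say on $t$ vertices. By (a), the $H$-degrees of its vertices sum to at least $d_H(v)+2(t-1)$. The edges of $T$ contribute exactly $2(t-1)$, so at least $d_H(v)$ edges of $H$ join $T$ to $X$. By (a) again, at most $3|X|$ edges of $H$ meet $X$. Thus $d_H(v)\le3|X|$, and $|Z_v|\le 6|X|$. ∎

We compute $A_v$ and $Z_v$ for all $v$, and recompute them whenever the instance changes.

**Reduction Rule 1.** *If a vertex $v$ has $|A_v|>2k$ and $|Z_v|>6k$, replace $(G,k)$ by $(G-v,k-1)$.*

**Lemma 6.** *Applying Reduction Rule 1 is safe.*

*Proof.* A solution avoiding $v$ would be a clique cut or a tree cut for $v$ of size at most $k$. Lemmas 4 and 5 exclude both. So every solution contains $v$. ∎

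### 3.2 Bounding Neighborhoods of Vertices with Small Tree Cuts

Suppose that $|Z_v|\le6k$ and $|N(v)|>18k$. Let $D$ be the component of $v$ in $G-Z_v$, and call the components of $D-v$ *branches*. Each branch is a tree joined to $v$ by exactly one edge, and its other outside neighbors lie in $Z_v$.

There are $|N(v)\setminus Z_v|>12k\ge2|Z_v|$ branches. We apply Lemma 3 to them with $Z:=Z_v$ and $\Gamma(T):=N(T)\setminus\{v\}$. This gives a set $Y$ and branches $T_0$ and $T_y,T'_y$ $(y\in Y)$.

**Reduction Rule 2.** *In this situation, delete the edge $e$ between $v$ and $T_0$.*

**Lemma 7.** *Applying Reduction Rule 2 is safe.*

*Proof.* Let $G^*$ be either $G$ or $G-e$, and let $X$ be a solution for $G^*$. We find a set that is a solution for both graphs. If $v\in X$, then $X$ itself works, so assume $v\notin X$.

In $G^*$, the vertex $v$ has neighbors in at least $12k\ge k+2$ different branches. Two of these neighbors avoid $X$, and they are nonadjacent. Hence $v$ is in a tree component of $G^*-X$.

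Let $W$ be the union of the $2|Y|+1$ selected branches, so that $N(W)\subseteq Y\cup\{v\}$. Put
$$X':=(X\setminus W)\cup Y .$$
For each $y\in Y$, the graph $G^*$ has a cycle through $v$ inside $\{v,y\}\cup T_y\cup T'_y$. These $|Y|$ cycles pairwise share only $v$, and $X$ meets each of them. Therefore $|X\cap(W\cup Y)|\ge|Y|$, which gives $|X'|\le|X|$.

The graph $G_0:=G^*-(X\cup Y\cup W)$ is good, and $v$ is in a tree component of it. Both $G-X'$ and $(G-e)-X'$ arise from $G_0$ by adding the selected branches, each as a separate tree or attached to $v$ by one edge. So both are good. ∎

The next lemma is all that we need from the first two rules.

**Lemma 8.** *If Reduction Rules 1 and 2 do not apply, every vertex $v$ has a clique cut $L_v$ with $|L_v|\le18k$.*

*Proof.* If $|A_v|\le2k$, take $L_v:=A_v$. Otherwise $|Z_v|\le6k$ by Rule 1, and then $|N(v)|\le18k$ by Rule 2. In this case take $L_v:=N(v)$, which isolates $v$. ∎

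### 3.3 Removing Twins and Vertices of Low Degree

A *twin set* is a clique or an independent set $C$ such that every vertex of $C$ is joined to every vertex of $N(C)$ by exactly one edge.

**Reduction Rule 3.** *If a twin set $C$ has $|C|\ge|N(C)|+2$, delete one vertex $c\in C$.*

To test this rule, group the vertices that meet no parallel edges, once by $N(v)$ and once by $N(v)\cup\{v\}$. Every group is a twin set. Every twin set $C$ lies in a group $C'$, and then $N(C')\subseteq N(C)$. So it suffices to check the groups.

**Lemma 9.** *Applying Reduction Rule 3 is safe.*

*Proof.* Deleting a vertex keeps a yes-instance a yes-instance. Conversely, let $X$ be a solution for $G-c$, and let $G_0:=G-c-X$.

If $|X\cap C|\ge|N(C)|$, then $(X\setminus C)\cup N(C)$ is a solution for $G$. Indeed, it is no larger than $X$, and deleting it leaves the disjoint union of $C$ and an induced subgraph of $G_0$.

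Otherwise, two vertices $a,b\in C\setminus\{c\}$ avoid $X$. We show that $G-X$ is good.

- Suppose that $C$ is a clique. Any third vertex adjacent to one of $a,b$ is adjacent to both. So the component $K$ of $a$ in $G_0$ equals $\{a,b\}$ or contains a triangle, and in both cases it is a clique. In $G-X$, the vertex $c$ is joined by single edges to exactly the vertices of $K$. Thus it extends this clique.
- Suppose that $C$ is independent. If $N(C)\subseteq X$, then $c$ is isolated in $G-X$. Otherwise, take $w\in N(C)\setminus X$. It has the nonadjacent neighbors $a$ and $b$, so it is in a tree component of $G_0$. A second vertex of $N(C)\setminus X$ would close a cycle with $a,w,b$. Thus $c$ is added to this tree as a leaf. ∎

For a vertex $u$ with $d(u)=|N(u)|\le2$, *bypassing* $u$ means deleting $u$ and, if it had two neighbors, adding an edge between them.

**Reduction Rule 4.** *Let $d(u)=|N(u)|\le 2$, and let $G'$ be obtained by bypassing $u$. If the vertices of $N(u)$ lie on no triangle of $G$ and on no triangle of $G'$, replace $G$ by $G'$.*

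Two neighbors of such a vertex $u$ are nonadjacent in $G$, so the rule creates no parallel edges.

**Lemma 10.** *Applying Reduction Rule 4 is safe.*

*Proof.* If a solution for $G$ contains $u$, replace $u$ by one of its neighbors, or just drop $u$ if it has none. Then $u$ returns as an isolated vertex, or as a leaf attached to a vertex that lies on no triangle. So the new set is again a solution.

It remains to show, for $X\subseteq V\setminus\{u\}$, that $G-X$ is good if and only if $G'-X$ is good. This is clear if $u$ is isolated in $G-X$. Otherwise the two graphs differ in one component: the component $D$ of $u$ becomes the graph $D'$ obtained by bypassing $u$ in $D$.

Both $D$ and $D'$ are connected, and $D'$ has one vertex and one edge fewer than $D$. So one is a tree if and only if the other is. Each contains a vertex of $N(u)$, which lies on no triangle, so each is good only if it is a tree. ∎

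### 3.4 Bounding the Size of the Kernel

Assume that none of the four rules applies and that $G$ has a solution $S$. Let $F$ be the union of the tree components of $G-S$. With the clique cuts of Lemma 8, define
$$B:=S\cup\bigcup_{s\in S}L_s,\qquad Q_s:=N(s)\setminus B\quad(s\in S).$$
Then $|B|\le18k^2+k$.

**Lemma 11.** *For each $s\in S$, the set $Q_s\cup\{s\}$ is a clique, and $Q_s$ is either empty or a component of $G-B$.*

*Proof.* The component $K$ of $s$ in $G-L_s$ is a clique, so $K=\{s\}\cup(N(s)\setminus L_s)$. Since $L_s\cup\{s\}\subseteq B$, we get $Q_s=K\setminus B$. Since $N(K)\subseteq L_s\subseteq B$, no edge of $G-B$ leaves this set. ∎

We count the vertices outside $F$ first.

**Lemma 12.** $|V\setminus F|\le3\,|B\setminus F|$.

*Proof.* Every vertex outside $B\cup F$ lies in a set $C=K\setminus B$, where $K$ is a clique component of $G-S$ with at least three vertices. Consider such a set $C\neq\emptyset$. It is a component of $G-B$, and
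$$N(C)\subseteq(K\cap B)\cup S\subseteq B\setminus F.$$
By Lemma 11, every $s\in S\cap N(C)$ has $Q_s=C$. This has two consequences.

First, each vertex of $N(C)$, whether in $K$ or in $S$, forms a clique together with $C$. So $C$ is a twin set, and Rule 3 gives $|C|\le|N(C)|+1$. Since $K\subseteq C\cup N(C)$ and $|K|\ge3$, it follows that $N(C)\neq\emptyset$. Hence $|C|\le2|N(C)|$.

Second, the sets $N(C)$ for different cliques $K$ are pairwise disjoint. Summing over all $C$, at most $2|B\setminus F|$ vertices lie outside $B\cup F$. ∎

**Lemma 13.** $|F|\le5\,|B\cap F|+10k$.

*Proof.* Let $R$ be the set of vertices of $F$ with a neighbor in $S$, and let $U:=F\setminus R$. Each vertex of $R\setminus B$ lies in some clique $Q_s$, and a clique has at most two vertices in the forest $F$. Thus
$$|R|\le|B\cap F|+2k.$$

All edges at vertices of $U$ lie in the forest $F$. Suppose that some $u\in U$ has $d(u)\le 2$ and no neighbor in $R$. Then $N(u)\subseteq U$, so a triangle through a vertex of $N(u)$ would lie inside $F$, both before and after bypassing $u$. Bypassing $u$ keeps $F$ a forest, so there is no such triangle, and Rule 4 applies. This is a contradiction.

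Consequently, every $u\in U$ satisfies
$$d(u)+|N(u)\cap R|\ge3,$$
unless $u$ has degree one and its neighbor is in $R$. In that case the left side equals $2$. There are at most $2|R|$ such exceptions, because three vertices of degree one with a common neighbor form a twin set to which Rule 3 applies.

Summing the left side over $U$ counts every edge of $F$ at most twice, and $F$ has at most $|U|+|R|$ edges. Therefore
$$3|U|-2|R|\le2(|U|+|R|).$$
This gives $|U|\le4|R|$, and so $|F|\le5|R|\le5|B\cap F|+10k$. ∎

*Proof of Theorem 1.* Apply the four rules for as long as possible. Each can be tested and applied in polynomial time, and each decreases $|V|+|E|$. If $k$ reaches $0$, check whether the graph is good and output a fixed yes- or no-instance.

Otherwise, Lemmas 12 and 13 show that a reduced yes-instance satisfies
$$|V|\le3|B\setminus F|+5|B\cap F|+10k\le5|B|+10k\le90k^2+15k.$$
If the reduced graph has more vertices, output a fixed no-instance, such as two disjoint $4$-cycles with $k=1$. If not, output the reduced instance, keeping at most two edges between any two vertices. This last step bounds the encoding length and does not affect which sets are solutions.

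No rule increases $k$ or creates parallel edges, so the theorem follows. ∎
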